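\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\F}{\mathbb{F}}

\title{Edge-coloring $K_n$ with many colors on every path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $r(K_n,P_v,q)$ be the least number of colors in an edge-coloring of $K_n$ in which no path on $v$ vertices gets fewer than $q$ colors. Krueger proved that this generalized Ramsey number is quadratic in $n$ exactly when $q\ge v/2+1$. We determine it asymptotically in this whole range, completing work begun by Bal, Bennett, Heath and Zerbib. A single formula gives the answer, with exactly three exceptions. We also make progress on Krueger's problem about the case $q=(v+1)/2$, showing that there the number of colors is $n^{2-\Theta(1/v)}$.
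\end{abstract}

\section{Introduction}

An edge-coloring of a graph $G$ is an {\em $(H,q)$-coloring} if no copy of $H$ in $G$ gets fewer than $q$ colors. The smallest number of colors in such a coloring is the {\em generalized Ramsey number} $r(G,H,q)$. For complete $G$ and $H$ these numbers go back to Erd\H{o}s and Shelah \cite{E} and to Erd\H{o}s and Gy\'arf\'as \cite{EG}, and the general definition is due to Axenovich, F\"uredi and Mubayi \cite{AFM}. When the order of growth is linear or quadratic, the natural next problem is to find the leading constant. There has been much recent work on this, see e.g.~\cite{BB,BBHZ,BCD,BCD2,JM}.

Krueger \cite{K} studied the case where $G=K_n$ and $H$ is the path $P_v$ on $v$ vertices. He proved that $r(K_n,P_v,q)=\Theta(n)$ for $2\le q\le v/2$, and that $r(K_n,P_v,q)=\Theta(n^2)$ if and only if $q\ge v/2+1$. Bal, Bennett, Heath and Zerbib \cite{BBHZ} took up the problem of finding the constant in the quadratic range. The problem is trivial for $v\le 5$, and for the next three paths they obtained
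\begin{equation}\label{eqn:previous}
r(K_n,P_6,4)=\frac{n^2}{4}+O(n),\qquad r(K_n,P_7,5)=\frac{n^2}{2}+O(n),\qquad r(K_n,P_8,5)\le\frac{7n^2}{30}+O(n).
\end{equation}
They matched the last bound only for proper colorings. As far as we know, the constant at the threshold $q=\lceil v/2\rceil+1$ was open for every $v\ge 8$. Our main theorem settles the problem for all paths, both at the threshold and above it.

\begin{theorem}\label{thm:main}
Let $v/2+1\le q\le v-1$. If $(v,q)\notin\{(6,4),(8,5),(10,6)\}$, then
\begin{equation}\label{eqn:main1}
r(K_n,P_v,q)=\frac{n^2}{2\left\lceil \frac{v-q}{2q-v}\right\rceil}+o(n^2).
\end{equation}
In the three remaining cases,
\begin{equation}\label{eqn:main2}
r(K_n,P_6,4)=\frac{n^2}{4}+o(n^2),\quad r(K_n,P_8,5)=\frac{7n^2}{30}+o(n^2),\quad r(K_n,P_{10},6)=\frac{5n^2}{22}+o(n^2).
\end{equation}
\end{theorem}

For example, the constants at the threshold for $v=6,7,\ldots,16$ are
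\[
\frac14,\ \frac12,\ \frac7{30},\ \frac12,\ \frac5{22},\ \frac14,\ \frac16,\ \frac14,\ \frac16,\ \frac14,\ \frac18 .
\]
The theorem also covers cycles. If $q>v/2$, then a $C_v$ with exactly $q$ colors uses some color only once, and it follows that $r(K_n,C_v,q+1)=r(K_n,P_v,q)$.

When $v=2k+1$ there is one value, $q=k+1$, between the linear and the quadratic ranges. Krueger \cite{K} posed the problem of determining $r(K_n,P_{2k+1},k+1)$ for $k\ge3$. His upper bound is $O(n^{2-1/k})$, which a general result in \cite{BDLP} improves by a power of $\log n$. His lower bound is $\Omega(n^{3/2}/\log n)$ for all $k\ge4$, and $\Omega(n^{4/3}/\log^{2/3}n)$ for $k=3$. We do not solve this problem in full. However, we show that the exponent tends to $2$, and we find the rate up to a factor of $3$.

\begin{theorem}\label{thm:middle}
For all $k\ge4$ we have $r(K_n,P_{2k+1},k+1)=\Omega\left(n^{2-1/\lceil k/3\rceil}\right)$, and for $k=3$ we have $r(K_n,P_7,4)=O(n^{3/2})$.
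\end{theorem}

Let us explain where the constants in Theorem \ref{thm:main} come from. Call a monochromatic path with two edges a {\em cherry}. Cherries placed end to end form a path with few colors, so one might try to avoid them and use a proper coloring. It is usually much better to use many cherries, but to make them share their pairs of leaves. We partition the vertices into small sets, and use color classes that are stars whose leaves form one of these sets. A sequence of cherries is then trapped in a single set, and this gives \eqref{eqn:main1}. For the lower bound we show that almost every larger color class is a matching, and that large matchings can help only in three cases. For $P_{10}$ we pack copies of a colored graph on ten vertices, with all of their non-edges confined to a sparse graph. Confining overlaps to a sparse family is a technique used for packings by Frankl and F\"uredi \cite{FF} and in \cite{GJKKLP}, and for generalized Ramsey numbers by Bennett, Cushman and Dudek \cite{BCD} and by Bal and Bennett \cite{BB}.

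Sections \ref{sec:LB} and \ref{sec:UB} contain the lower and upper bounds of Theorem \ref{thm:main}, and Section \ref{sec:middle} contains the proof of Theorem \ref{thm:middle}. In Section \ref{sec:conclusion} we discuss open cases and answer a question of Krueger about trees.

The numbers $v,q$ are always fixed, and $n$ is large. We put
\[
k:=v-q,\qquad x:=2q-v\ge1,\qquad t:=\lceil k/x\rceil,
\]
so that $v=2k+x$. Subgraphs have no isolated vertices. The number of {\em repeats} of a colored graph $F$, written $\rho(F)$, is its number of edges minus its number of colors. This quantity is monotone, and it is superadditive over edge-disjoint subgraphs. A {\em bad forest} is a linear forest (a union of vertex-disjoint paths) with at most $2k+x$ vertices and at least $k$ repeats. Every linear forest on at most $v$ vertices extends to a $P_v$, so a coloring is a $(P_v,q)$-coloring if and only if it has no bad forest. To {\em reset} an edge is to give it a new color of its own. This adds at most one color and creates no bad forest.

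\section{Lower bound for $q\ge v/2+1$}\label{sec:LB}

Fix a $(P_v,q)$-coloring of $K_n$. The first two lemmas hold for every $x\ge1$.

\begin{lemma}\label{lem:cherries}
The cherries in an edge-disjoint family have only $O(n)$ different pairs of leaves.
\end{lemma}

\begin{proof}
Keep one cherry for each pair of leaves. If there are at least $4kn$ pairs, then some of them form a graph $J$ of minimum degree at least $4k$. Suppose we have joined $i<k$ cherries end to end into a path that ends at $y\in V(J)$. The cherries belonging to the edges of $J$ at $y$ have distinct centers and distinct second leaves, so at most $4i$ of them meet the path outside $y$. Thus we can add another cherry. A path made of $k$ cherries is a bad forest.
\end{proof}

\begin{lemma}\label{lem:matchings}
We can reset $O(n)$ edges so that every color class with more than $t$ edges is a matching.
\end{lemma}

\begin{proof}
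A {\em broom} is a graph with $t+1$ edges whose components are one star with $b\ge2$ edges and $t+1-b$ single edges. A graph with more than $t$ edges that is not a matching contains a triangle, a $P_4$, two vertex-disjoint copies of $P_3$, or a broom. Take a maximal edge-disjoint family of monochromatic subgraphs of these four types. It is enough to show that the family has $O(n)$ members, since we may then reset all their edges. Each vertex lies in fewer than $n$ members. Hence a subfamily with no $v$ vertex-disjoint members has size $O(n)$.

Edge-disjoint triangles give cherries with different pairs of leaves, so there are $O(n)$ triangles by Lemma \ref{lem:cherries}. A monochromatic $P_4$ has 4 vertices and 2 repeats, and two disjoint cherries of one color have 6 vertices and 3 repeats. From $v$ disjoint copies of either graph we get $k$ repeats on at most $2k+1$ vertices, using if necessary only a cherry, or a cherry and an edge, from the last copy. So there are $O(n)$ members of these types too.

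Call a pair of vertices {\em rich} if it is a pair of leaves of the star in more than $x(2t+1)$ of our brooms. By Lemma \ref{lem:cherries}, only $O(n)$ brooms have a star with a pair of leaves that is not rich. Suppose that $x$ of the other brooms are vertex-disjoint. In each of them, let $y_1,\ldots,y_b$ be the leaves of the star. Keep the single edges and the cherry with leaves $y_1,y_2$, and for $2\le i<b$ join $y_i$ to $y_{i+1}$ by a cherry with a new center. This is possible because the pairs are rich. We obtain $x$ disjoint linear forests, each with $2t+1$ vertices and at least $t$ repeats. For every $1\le j\le t$, each of them contains a forest with $2j+1$ vertices and at least $j$ repeats. Since $k\le xt$, this gives a bad forest.
\end{proof}

For the rest of this section $x\ge2$, and we assume that the edges in Lemma \ref{lem:matchings} have been reset. A color class is {\em large} if it has more than $t$ edges. Large classes are matchings. They have at most $k$ edges, since a monochromatic matching with $k+1$ edges is a bad forest.

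\subsection{The case $x\ge3$}

We will use two classical results. A {\em sunflower with kernel $K$} is a family of sets, any two of which intersect in exactly $K$.

\begin{theorem}[F\"uredi \cite{F}]\label{thm:furedi}
For all $h,s$ there is $c>0$ such that every family $\mc F$ of $h$-sets has an $h$-partite subfamily $\mc F^*$, with parts $X_1,\ldots,X_h$ and $|\mc F^*|\ge c|\mc F|$, for which the following holds. There is an intersection-closed family $\mc J$ of proper subsets of $[h]$ such that for every $U\in\mc F^*$,
\[
\{U\cap U':U'\in\mc F^*\setminus\{U\}\}=\Big\{U\cap\bigcup_{i\in J}X_i:J\in\mc J\Big\},
\]
and each of these sets is the kernel of a sunflower with $s$ members in $\mc F^*$.
\end{theorem}

\begin{theorem}[Ruzsa and Szemer\'edi \cite{RS}]\label{thm:RS}
For $\eps>0$ and large $n$, a union of $\eps n^2$ edge-disjoint triangles on $n$ vertices contains a further triangle.
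\end{theorem}

\begin{claim}\label{clm:fewlarge}
If $x\ge3$, then there are $o(n^2)$ large classes.
\end{claim}

\begin{proof}
If $k=1$ there are none. So let $k\ge2$ and put $j:=\lceil k/t\rceil$, noting that $2\le j\le x$. Suppose there are $\Omega(n^2)$ large classes, and choose $t+1$ edges from each. Partition the vertices at random into sets $A_0,B_0,\ldots,A_t,B_t$. For some outcome, $\Omega(n^2)$ of the chosen matchings have one edge between $A_i$ and $B_i$ for each $i$. Apply Theorem \ref{thm:furedi} to their vertex sets, with $s>x(2t+2)$, and let $\mc M$ be the resulting family of $\Omega(n^2)$ matchings.

The {\em kernels} of $M\in\mc M$ are the sets $V(M)\cap V(M')$ with $M'\in\mc M\setminus\{M\}$. No kernel contains an edge of $M$, as this would also be an edge of $M'$. Every vertex of $M$ lies in a kernel, since otherwise the members of $\mc M$ would have distinct vertices in some $X_i$. The empty set is a kernel, since no vertex lies in all members. Finally, the sunflowers let us {\em attach} a new member along any kernel, so that it meets the members chosen before it (at most $x$ of them) in exactly that kernel.

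We will choose $M_1,\ldots,M_j\in\mc M$ whose union is a linear forest, and keep only $k-(j-1)t+1\ge2$ edges of $M_j$. The resulting forest has $k+j$ edges and $k$ repeats. It is bad provided that at least $2j-x$ of its vertices have degree 2. In particular, $j$ such vertices are enough.

First suppose that some kernel of a member $M$ has at least two vertices. We claim that $M$ has disjoint kernels $K,K'$ with either $|K|\ge3$ and $K'=\emptyset$, or $|K|=2$ and $1\le|K'|\le2$. We may assume that all kernels have size at most 2. Let $\{a,a'\}$ be a kernel, let $ab,a'b'\in M$, and take kernels containing $b$ and $b'$. If one of them misses $\{a,a'\}$ we are done. Otherwise they are $\{b,a'\}$ and $\{b',a\}$, which are disjoint.

Now let $M_1=M$, and attach $M_{i+1}$ along the kernel of $M_i$ that corresponds to $K$ if $i$ is odd, and to $K'$ if $i$ is even. All degrees are at most 2. There is no cycle, because an edge of a cycle from the $M_i$ with the largest index would lie inside a kernel. We choose the edges kept from $M_j$ to cover two vertices of the last kernel, or all of it if it is smaller. Then the number of vertices of degree 2 is at least $3(j-1)/2$ if $j$ is odd, and at least $3(j-2)/2+2$ if $j$ is even. Both numbers are at least $j$.

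Now suppose that all kernels have at most one vertex, so that each single vertex of a member is a kernel. If $j=2$, take two members with one common vertex. This suffices because $2j-x\le1$. If $j\ge3$, form a triangle from the vertices of each member in $A_0,A_1,B_1$. These triangles are edge-disjoint. By Theorem \ref{thm:RS} there are $M_1,M_2,M_3$ whose pairwise intersections are one vertex in each of $A_0,A_1,B_1$. Their union consists of a path with two edges, a path with three edges, and single edges. For $4\le i\le j$, attach $M_i$ at a leaf of the forest built so far. There are $j$ vertices of degree 2. At most two of them are in $M_j$, so we can keep them all, and again we have a bad forest.
\end{proof}

By Claim \ref{clm:fewlarge}, all but $o(n^2)$ edges lie in classes with at most $t$ edges. This proves the lower bound in \eqref{eqn:main1} for $x\ge3$.

\subsection{The case $x=2$}

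Now $v=2k+2$ and $t=\lceil k/2\rceil$. Every class has at most $k$ edges, which proves the lower bound for $k\le2$. So let $k\ge3$.

Call the present coloring $\chi_0$. A pair of vertices is {\em heavy} if it is the pair of leaves of at least $n^{2/3}$ cherries of $\chi_0$. We reset $O(n^{5/3})$ more edges to get a coloring $\chi$ with the following properties.
\begin{enumerate}[(R1)]
\item The leaves of every cherry form a heavy pair.
\item The ends of an edge in a large class have distance more than 2 in the graph of heavy pairs.
\item A vertex that lies in a large class lies in more than $4k^3$ large classes.
\end{enumerate}
Each edge is in $O(1)$ cherries, so by Lemma \ref{lem:cherries} only $O(n^{5/3})$ cherries violate (R1), and we reset their edges. The graph of heavy pairs has maximum degree $O(n^{1/3})$, so (R2) also costs $O(n^{5/3})$ edges. Finally, while some vertex violates (R3), we reset all large classes containing it. This costs $O(n)$ edges.

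From now on color classes are those of $\chi$, but we count repeats in $\chi_0$. Thus we may still use the cherries on any heavy pair.

\begin{claim}\label{clm:tight}
Let $t\le j\le k+1$. No linear forest with at most $2j+1$ vertices and at least $j$ repeats has a leaf that lies in a large class.
\end{claim}

\begin{proof}
If two large classes $A,B$ have two common vertices, then $A\cup B$ contains a cycle. Otherwise any $k+2$ edges of $A\cup B$ that include the edges at these two vertices would be a bad forest. In particular $B$ has an edge inside $V(A)$, and so each pair of vertices lies in at most $2k^2$ large classes.

Now let $F$ be a forest as in the claim, with leaf $z$. If $j=k$ then $F$ is bad, and if $j=k+1$ then $F-z$ is bad. If $j<k$, then by (R3) some large class meets $F$ in $z$ only. Adding $k-j+1\le t+1$ of its edges, including the one at $z$, gives a bad forest.
\end{proof}

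\begin{claim}\label{clm:square}
If large classes $A\ne B$ have at least two common vertices, then $V(A)\cap V(B)$ is the vertex set of a $4$-cycle in $A\cup B$. Moreover $k=2t$ and $|A|=|B|=t+1$.
\end{claim}

\begin{proof}
We have just seen that $A\cup B$ contains a cycle. Delete one edge of $B$ from each cycle to get a linear forest $F$. Suppose that $F$ has three vertices of degree 2. Start with $A$, and add edges of $F\cap B$ that meet $V(A)$ until there are at least three such vertices. We add $i\in\{2,3\}$ edges, and they cover at most four vertices of $A$, so some vertex of $A$ is still a leaf. This contradicts Claim \ref{clm:tight} with $j=|A|+i-2$. The first statement follows.

Thus $F$ consists of a path with three edges and some single edges. It has at most $k+1$ edges, since otherwise it contains a bad forest. Hence $2t+1\le|A|+|B|-1\le k+1\le2t+1$.
\end{proof}

A {\em chord} of a matching $A$ is an edge of $K_n$ inside $V(A)$ that is not in $A$. The {\em mate} of a chord $yz$ is the chord $y'z'$, where $yy',zz'\in A$. A chord is {\em closed} if no other edge has its color, except possibly its mate.

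\begin{claim}\label{clm:closed}
A large class $A$ has at least $4(|A|-t)$ closed chords.
\end{claim}

\begin{proof}
Put $m=|A|$, and let $Y$ be the set of vertices of $A$ that are in a heavy pair. We describe two kinds of {\em extensions} of $A$. Each adds one repeat and two new vertices.

For $y\in Y$, fix a heavy pair $yy'$. The extension at $y$ is a cherry with leaves $y,y'$, whose center we choose to differ from all other vertices under discussion. By (R2), its union with $A$ is a linear forest. By Claim \ref{clm:tight} with $j=m$, we have $y'\notin V(A)$.

Next let $e$ be a chord that misses $Y$ and is not closed. Let $e^*\ne e$ be an edge of the same color that is not the mate of $e$. By (R1), $e$ and $e^*$ are disjoint, so $A\cup\{e,e^*\}$ is a linear forest. By Claim \ref{clm:tight}, every such $e^*$ misses $V(A)$. We fix one, and the extension at $e$ is $\{e,e^*\}$.

Let $E$ be a maximal set of such chords for which $A\cup E$ is a linear forest. No two chords in $E$ are mates, so they have distinct colors. Consider the $|Y|+|E|$ extensions at $Y$ and $E$. The union of $A$ with any two of them is a linear forest (for two cherries this uses (R2)), and it has a leaf in $V(A)$. By Claim \ref{clm:tight} with $j=m+1$, the two extensions have no common vertex. Therefore $A$ together with any $i$ extensions is a linear forest with $2m+2i$ vertices and at least $m-1+i$ repeats. It follows that $|Y|+|E|\le k-m$.

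Let $w$ be the number of vertices of $A$ that are neither in $Y$ nor covered by $E$. Then $w\ge2m-2(k-m)\ge4(m-t)$. These vertices are leaves of $A\cup E$. By maximality, any two of them in different components form a closed chord. This gives at least $w(w-2)/2\ge w$ closed chords.
\end{proof}

Let $g$ be the number of colors of $\chi$, and let $\sigma:=\sum_A(|A|-t)$, summed over the large classes. Let $N$ be the number of edges in classes with at most two edges. Giving each edge the reciprocal of the size of its class, we see that
\begin{equation}\label{eqn:count}
g\ge\frac1t\binom n2-\frac{\sigma}{t}+\left(\frac12-\frac1t\right)N.
\end{equation}

Suppose first that $k\ge5$, so $t\ge3$. If a chord of a large class $A$ is also a chord of another large class $B$, then it is a diagonal of the 4-cycle in Claim \ref{clm:square}, and this determines $B$. So an edge is a chord of at most two large classes, and Claim \ref{clm:closed} gives $N\ge2\sigma$. Now \eqref{eqn:count} gives $g\ge\binom n2/t$.

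If $k=3$, then $t=2$ and the large classes have three edges. By Claim \ref{clm:square}, no pair of vertices lies in two of them. Thus $\sigma\le\binom n2/15$, and \eqref{eqn:count} gives $g\ge\frac7{15}\binom n2$.

Finally let $k=4$, so again $t=2$. Suppose that a class $A=\{e_1,e_2,e_3\}$ forms a 4-cycle with a large class $B$ on $e_1,e_2$, and with a large class $C$ on $e_2,e_3$. Then $A$, one edge of $B$ and one edge of $C$ form a path. The third edges of $B$ and $C$ miss $V(A)$, and adding them gives a bad forest. So by Claim \ref{clm:square}, the classes with three edges fall into groups, where a group consists of $i\le3$ classes that pairwise meet in the same four vertices. Such a group adds $i$ to $\sigma$, and $6+9i$ pairs of vertices lie in its classes. A class with four edges is a group by itself. It adds 2 to $\sigma$ and contains 28 pairs. No pair belongs to two groups, so $\sigma\le\frac3{33}\binom n2$, and \eqref{eqn:count} gives $g\ge\frac5{11}\binom n2$.

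Since we reset only $o(n^2)$ edges, all the lower bounds in Theorem \ref{thm:main} follow.

\section{Upper bound for $q\ge v/2+1$}\label{sec:UB}

Partition the vertices into sets $V_1,\ldots,V_{\lceil n/t\rceil}$ of size at most $t$. For each $i<j$ and $u\in V_i$, use a new color for the edges from $u$ to $V_j$. Give each edge inside a part its own color. We have used $n^2/(2t)+O(n)$ colors.

Suppose $F$ is a bad forest. We may delete the edges whose color appears only once in $F$. Then each color of $F$ forms a cherry, and each component of $F$ is a sequence of cherries placed end to end. The leaves of the cherries in one component all lie in the same part, so a component has at most $t-1$ cherries. If there are $c$ components, then $2\rho(F)+c=|V(F)|\le2k+x$, so $c\le x$. But then $\rho(F)\le x(t-1)<k$, a contradiction.

This proves \eqref{eqn:main1}. The first two upper bounds in \eqref{eqn:main2} are in \eqref{eqn:previous}, so the rest of this section concerns $P_{10}$, where $k=4$.

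\subsection{Main tool: theorem of Glock, Joos, Kim, K\"uhn and Lichev \cite{GJKKL}}

For a hypergraph, $\Delta_j$ denotes the largest number of edges containing a set of $j$ vertices. We need the following special case of the main theorem of \cite{GJKKL}. Related results were obtained by Delcourt and Postle \cite{DP}.

\begin{theorem}[\cite{GJKKL}]\label{thm:blackbox}
For all $h\ge2$ and $\ell\ge4$ there is $\eps_0>0$ such that the following holds for all $\eps\in(0,\eps_0)$ and all sufficiently large $d$. Let $\mc H$ be an $h$-uniform hypergraph with at most $\exp(d^{\eps^3})$ vertices, and let $\mc C$ be a $4$-uniform hypergraph with vertex set $E(\mc H)$. Suppose that
\begin{enumerate}[(i)]
\item every vertex of $\mc H$ has degree $(1\pm d^{-\eps})d$, and $\Delta_2(\mc H)\le d^{1-\eps}$;
\item $\Delta_1(\mc C)\le\ell d^3$, $\Delta_2(\mc C)\le d^{2-\eps}$ and $\Delta_3(\mc C)\le d^{1-\eps}$.
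\end{enumerate}
Then $\mc H$ has a matching that contains no edge of $\mc C$ and covers all but $d^{-\eps^3}|V(\mc H)|$ vertices.
\end{theorem}

\subsection{Definitions of $\Gamma$, $\mc H$ and $\mc C$}

Let $Z$ be a 2-dimensional subspace of $\F_2^5$. For each of the three nonzero $a\in Z$ choose a vector $p_a$, so that these vectors are linearly independent modulo $Z$. Put $W_a:=Z\cup\{p_a,p_a+a\}$. Let $\Gamma$ be the union of the cliques on the three sets $W_a$. As in Rosta's coloring (see \cite{K}), we give the edge $yz$ the color $y+z$. Then $\Gamma$ has 10 vertices, 33 edges, 12 non-edges and 15 colors, and each color class lies inside some $W_a$.

\begin{claim}\label{clm:gadget}
Let $F\subseteq\Gamma$ be a nonempty linear forest in which every color appears at least twice. Then $\rho(F)\le3$ and $|V(F)|\ge2\rho(F)+2$. If $\rho(F)=1$, or if $\rho(F)=2$ and $|V(F)|=6$, then $V(F)$ is a clique of $\Gamma$.
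\end{claim}

\begin{proof}
Let $U=V(F)$, and let $D$ be the dimension of its affine span. If $F$ has $b$ colors and $c$ components, then $D\le b+c-1$. Thus
\begin{equation}\label{eqn:dim}
\rho(F)=|U|-c-b\le|U|-1-D.
\end{equation}
Say that $U$ meets $i$ cosets of $Z$, and let $L\subseteq Z$ be spanned by the differences of points of $U$ in a common coset. Then $D=i-1+\dim L$. For $\dim L=0,1,2$, the size of $U$ is at most $i$, $\min\{2i,i+2\}$, $2i+2$ respectively. Since $|U|\ge2$, we get $|U|\le2D$ in each case, and \eqref{eqn:dim} gives $|U|\ge2\rho(F)+2$. If $\rho(F)=2$ and $|U|=6$, then $D\le3$. This forces $\dim L=2$ and $i=2$, so $U=W_a$ for some $a$. If $\rho(F)=1$, then $F$ is monochromatic and lies inside some $W_a$.

Suppose that $\rho(F)\ge4$, so $F$ uses all ten vertices. Form a multigraph on $Z$ from the edges of $F$ inside $Z$ and, for each color of $F$ that is not in $Z$, the pair of vertices of $Z$ on its two edges. This multigraph has maximum degree at most 2 and at least $\rho(F)$ edges. So it is a 4-cycle or a doubled perfect matching, and its edges have at most two different sums. However, the color of an edge of $F$ at $p_a$ contributes an edge with sum $a$. So all three sums occur, a contradiction.
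\end{proof}

Fix a small $\eta>0$, and let $S$ contain each edge of $K_n$ independently with probability $\eta$. The vertices of $\mc H$ are the edges of $K_n$ that are not in $S$. The edges of $\mc H$ are the edge sets of those copies of $\Gamma$ whose 33 edges are outside $S$ and whose 12 non-edges are in $S$. Four such copies $\Gamma_1,\ldots,\Gamma_4$ form an edge of $\mc C$ if there are six distinct vertices $z_{ij}=z_{ji}$ such that $\{z_{ij}:j\ne i\}$ is a triangle of $\Gamma_i$ for each $i$.

Given a matching in $\mc H$, we color each of its copies of $\Gamma$ as above with its own 15 colors, and we give every remaining edge its own color.

\begin{claim}\label{clm:legit}
If the matching contains no edge of $\mc C$, then this is a $(P_{10},6)$-coloring.
\end{claim}

\begin{proof}
The common vertices of two copies form an independent set in each of them. So there are at most three, and a clique of one copy has at most one vertex in any other copy.

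Suppose $F$ is a bad forest. After deleting edges, we may assume that $\rho(F)=4$ and that every color of $F$ appears at least twice. Split $F$ into pieces according to the copies of $\Gamma$, and apply Claim \ref{clm:gadget} to each piece. There are four possibilities for the numbers of repeats in the pieces.
\begin{itemize}
\item For $(3,1)$, we have $|V(F)|\ge8+4-1=11$.
\item For $(2,2)$, we have $|V(F)|\ge6+6-1=11$ if some piece has six vertices, and $|V(F)|\ge7+7-3=11$ otherwise.
\item For $(2,1,1)$, we have $|V(F)|\ge6+3+2=11$.
\item For $(1,1,1,1)$, the pieces are on four 4-cliques, any two of which share at most one vertex. They fit on ten vertices only if they pairwise meet in six distinct vertices, and this gives an edge of $\mc C$.
\end{itemize}
Each case is a contradiction.
\end{proof}

\subsection{$\mc H$ and $\mc C$ conditions}

Condition on $e\notin S$. The expected degree of $e$ in $\mc H$ is a number $d=\Theta(n^8)$ that does not depend on $e$. Moving another edge into or out of $S$ changes this degree by $O(n^7)$ if that edge meets $e$, and by $O(n^6)$ otherwise. The squares of these changes sum to $O(n^{15})$. By McDiarmid's inequality \cite{M}, the degree differs from $d$ by more than $n^{7.6}$ with probability $\exp(-\Omega(n^{0.2}))$. So we may fix $S$ with $|S|\le\eta n^2$ such that all degrees are $d\pm n^{7.6}$. Two edges of $K_n$ cover at least three vertices, so $\Delta_2(\mc H)=O(n^7)$. Thus (i) holds for $\eps<1/20$.

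If we fix one, two or three copies in an edge of $\mc C$, then respectively three, one or none of the vertices $z_{ij}$ are not required to lie in a fixed copy. Once the $z_{ij}$ are chosen, there are $O(n^7)$ choices for each other copy. Hence
\[
\Delta_1(\mc C)=O(n^{24})=O(d^3),\qquad\Delta_2(\mc C)=O(n^{15})=O(d^2/n),\qquad\Delta_3(\mc C)=O(n^7)=O(d/n).
\]
Thus (ii) holds for some $\ell=\ell(\eta)$ and all $\eps<1/20$.

Theorem \ref{thm:blackbox} and Claim \ref{clm:legit} now give a $(P_{10},6)$-coloring with at most $\frac{15}{33}\binom n2+\eta n^2+o(n^2)$ colors. As $\eta$ is arbitrary, Theorem \ref{thm:main} is proved.

\section{Bounds for $q=(v+1)/2$}\label{sec:middle}

In this section $x=1$ and $t=k$.

\subsection{Lower bound for $k\ge4$}

Put $\ell:=\lceil k/3\rceil\ge2$ and $m:=\lceil Cn^{1/\ell}\rceil$, where $C$ is a large constant. Suppose that there is a $(P_{2k+1},k+1)$-coloring with at most $n^2/(10m)$ colors. After applying Lemma \ref{lem:matchings} there are at most $n^2/(5m)$ colors. Cut each class into {\em blocks} of exactly $m$ edges, leaving fewer than $m$ edges over. Every block is a matching, and the number of blocks is between $n^2/(4m)$ and $n^2/(2m)$.

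Consider the incidences $(B,Q)$, where $Q$ is a chord of the block $B$. We regard $Q$ as a pair of vertices. For each $(B,Q)$ there is at most one other $(B',Q)$ such that the edges of $B$ and $B'$ at $Q$ form a 4-cycle. Discard one incidence from each such couple. At least $(m-1)n^2/4$ incidences remain.

Let $S$ contain each pair of vertices independently with probability $1/(10m)$. Define a bipartite graph between the blocks and $S$ as follows. Join $B$ to $Q\in S$ if $(B,Q)$ is a remaining incidence, and no other chord of $B$ in $S$ meets the two edges of $B$ at $Q$. Fewer than $8m$ chords meet these edges, so each remaining incidence gives an edge with probability at least $1/(50m)$. The expected number of edges is at least $n^2/300$, and the expected number of vertices is at most $0.55n^2/m$. So for some $S$, this graph has a subgraph $\mc G$ of minimum degree greater than $D:=\lfloor m/200\rfloor$.

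\begin{claim}\label{clm:walk}
Let $B_1Q_1B_2\cdots Q_{j-1}B_j$ be a non-backtracking walk in $\mc G$, where the $B_i$ are blocks and $2\le j\le\ell$. Then $V(B_1)\cap V(B_j)$ is $Q_1$ if $j=2$, and is empty if $j\ge3$.
\end{claim}

\begin{proof}
Take a counterexample with $j$ minimal. We will find a linear forest in $B_1\cup\cdots\cup B_j$ with at most $4j-2$ edges and at least $2j-1$ vertices of degree 2. Since $4j-2\le k+j$, we can then add edges of $B_1$ that miss the forest until it has $k+j$ edges. The result has at least $k$ repeats and at most $2k+1$ vertices, so it is bad.

Let $j=2$. The four edges at $Q_1$ form a linear forest $F$. We are done if it has three vertices of degree 2, so assume that it consists of two paths with two edges each. If a leaf of $F$ lies in both blocks, add the missing edge at that leaf. This creates no cycle, since a union of two matchings has no triangle. Otherwise, add the two edges at a common vertex outside $Q_1$. They form a third component.

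Let $j\ge3$, and let $z\in V(B_1)\cap V(B_j)$. By minimality, an inner block $B_i$ meets only $B_{i-1}$ and $B_{i+1}$, and it meets them in the disjoint pairs $Q_{i-1}$ and $Q_i$. So the blocks are distinct, no vertex lies in three of them, and $z$ is in no $Q_i$. Take the edges of the blocks at $z$ and at $Q_1,\ldots,Q_{j-1}$. There are at most $4j-2$ of them, and these $2j-1$ vertices have degree 2. By the definition of $\mc G$, each chosen edge of an inner block has an end of degree 1. Every vertex of a $Q_i$ is on such an edge, so it is on no cycle. At most two chosen edges miss all the $Q_i$, so we have a linear forest.
\end{proof}

Fix a vertex of $\mc G$ that is a pair if $\ell$ is even, and a block if $\ell$ is odd. At least $D^{\ell-1}$ non-backtracking walks of length $\ell-1$ start there. Each ends with a pair $Q$ followed by a block $B$. Any two of these walks, taken from the point where they separate, combine into a walk as in Claim \ref{clm:walk}. Hence the sets $V(B)\setminus Q$ are disjoint for different walks, and $n\ge(2m-2)D^{\ell-1}$. This is false for large $C$, which proves the first part of Theorem \ref{thm:middle}.

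\subsection{Upper bound for $k=3$}

We refine Rosta's coloring. Let $\F$ be a field of characteristic 2 with $\sqrt n\le|\F|<2\sqrt n$, and identify the vertices with points of $\F^2$. Define
\[
\omega(y,z):=y_1z_2+y_2z_1+y_1^2z_1^4+y_1^4z_1^2 .
\]
This function is symmetric, it is additive in each variable, and $\omega(y,y)=0$. If $y_1\ne z_1$, give $yz$ the color $(y+z,\omega(y,z))$. Give every other edge its own color. This is a proper coloring with $O(n^{3/2})$ colors. Each vertex $y$ on an edge of color $(a,\alpha)$ satisfies $\omega(a,y)=\alpha$.

Suppose that a path $u_0u_1\cdots u_6$ has at most three colors. No subpath uses every color an even number of times, since its ends would be equal. So some color $A$ appears three times and another color $B$ appears at least twice, and no four consecutive edges alternate between them. Up to reversal, the sequence of colors is $A,B,A,*,A,B$ or $A,B,A,*,B,A$. In both cases each of $u_1,u_2,u_5$ meets both $A$ and $B$. Putting $a=u_0+u_1$, $b=u_1+u_2$ and $c=u_1+u_5$, we get
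\[
\omega(a,b)=\omega(a,c)=\omega(b,c)=0 .
\]
The points $u_0,\ldots,u_3$ form a coset of the $\F_2$-span of $a$ and $b$, so $a,b,c$ are linearly independent over $\F_2$. If $w$ is in their span and $w_1=0$, then $0=\omega(a,w)=a_1w_2$, and so $w=0$. Hence $a_1,b_1,c_1$ are also linearly independent over $\F_2$. But
\[
0=c_1\omega(a,b)+b_1\omega(a,c)+a_1\omega(b,c)=\det\begin{pmatrix}a_1&b_1&c_1\\a_1^2&b_1^2&c_1^2\\a_1^4&b_1^4&c_1^4\end{pmatrix}.
\]
So some nonzero polynomial $\lambda_1X+\lambda_2X^2+\lambda_3X^4$ vanishes on the eight elements of the span of $a_1,b_1,c_1$. This contradiction completes the proof of Theorem \ref{thm:middle}.

\section{Concluding remarks}\label{sec:conclusion}

We have not determined the leading constant of $r(K_n,P_v,q)$ in the linear range $3\le q\le v/2$. The exact exponent for $q=(v+1)/2$ also remains open for every odd $v\ge7$. For the first case it now lies between $4/3$ and $3/2$.

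\begin{question}
Is $r(K_n,P_7,4)=n^{3/2+o(1)}$?
\end{question}

As $q\ge2$ varies, $r(K_n,P_v,q)$ has at most three different orders of growth. Krueger \cite{K} asked for which classes of graphs the number of polynomially different orders is bounded, and suggested that trees might be such a class. We close by showing that they are not.

\begin{theorem}
For all $s\ge2$ and $\eps>0$ there are a tree $T$ and integers $q_2,\ldots,q_s$ such that, for each $2\le j\le s$, the number $r(K_n,T,q_j)$ is $\Omega(n^{j/(j-1)})$ and $O(n^{j/(j-1)+\eps})$.
\end{theorem}

\begin{proof}
Let $h=s!$, and let $D\ge\max\{s,2/\eps\}$ be an integer. Form $T$ by attaching $D$ leaves to each vertex of $P_h$, and put $q_j=hD/j+h$. The local lemma bound of \cite{AFM} says that $r(K_n,H,q)=O(n^{\gamma})$ with $\gamma=(|V(H)|-2)/(|E(H)|-q+1)$. Here $\gamma<(1+1/D)j/(j-1)$, which gives the upper bound.

Now take a coloring with $g\le\delta n^{j/(j-1)}$ colors, where $\delta>0$ is small. We show that every set of at least $n/2$ vertices contains $j$ disjoint copies of $K_{1,D}$ with at most $D$ colors in total. Applying this $h/j$ times and joining the centers by a path gives a copy of $T$ with fewer than $q_j$ colors.

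We are done if the set contains $j$ disjoint monochromatic copies of $K_{1,D}$. Otherwise, after deleting $O(1)$ vertices from it, every color class has maximum degree less than $D$. By convexity there are then $\Omega(n^{2j}/g^{j-1})=\Omega(\delta^{1-j}n^j)$ monochromatic matchings with $j$ edges. Mark one end of each edge in each of them. Some set of $j$ vertices is the marked set of $\Omega(\delta^{1-j})$ matchings. At most $D^j$ of these have any one color, so we may assume that their colors are distinct. Then each other vertex lies in at most $j$ of them. If $\delta$ is small, we can therefore choose $D$ of them with disjoint sets of unmarked ends. Their union consists of the required $j$ stars.
\end{proof}

\end{document}
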